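\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Fbf}{\mathbf{F}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\TFP}{\times_{\Acal}}
\DeclareMathOperator{\mardeg}{mardeg}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Short Proofs of the Lifting and Finiteness Theorems for Markov Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
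\maketitle

\begin{abstract}
  We give short proofs of the lifting theorem of Rauh and Sullivant for Markov and Gr\"obner bases and of their
  finiteness theorem for iterated toric fiber products.  The first proof follows a single sink through the projection.
  The second uses only Gordan's lemma and the pigeonhole principle, and it needs no hypothesis on semigroups or
  projected fibers.  It also gives the later bound of Draisma and Oosterhof for toric ideals, with a computable constant
  that does not depend on the number of columns of the factors.  We apply this to hierarchical models.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An integer matrix $\Bcal$ with $n$ columns partitions $\Nb^{n}$ into the \emph{fibers}
$\Fbf(\Bcal,b)=\{v\in\Nb^{n}:\Bcal v=b\}$.  A set of \emph{moves} $\Mcal\subseteq\ker_{\Zb}\Bcal$ is a \emph{Markov
basis} if any two points of a fiber are joined, within that fiber, by a walk with steps in~$\pm\Mcal$~\cite{DS}.  Write
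$|v|$ for the $\ell_{1}$-norm.  The \emph{degree} of a move $m$ with positive and negative parts $m^{+},m^{-}$ is
$\max\{|m^{+}|,|m^{-}|\}$.  The \emph{Markov degree} $\mardeg(\Bcal)$ is the least $C$ for which the moves of degree at
most $C$ form a Markov basis.

Building on \cite{HM,Sul,EKS}, Rauh and Sullivant~\cite{RS} proved two general theorems about such bases.  Their
\emph{lifting theorem} \cite[Theorem~16]{RS} assembles a Markov or Gr\"obner basis from bases for the fibers and for the
image of a linear map.  Their \emph{finiteness theorem} \cite[Theorems~52 and~54]{RS} bounds the Markov degree of an
iterated toric fiber product independently of the number of factors.  We prove both in full, as
Theorem~\ref{thm:lifting} and Corollary~\ref{cor:finite}.  Neither proof uses the other.

In~\cite{RS}, finiteness is derived from the lifting theorem by way of inequality Markov bases, codimension zero
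products, a gluing construction and an estimate for glued moves.  This route requires a finite Markov basis for all
intersections of projected fibers, which exists if certain semigroups are normal.  Draisma and Oosterhof~\cite{DO}
removed this hypothesis, as predicted in \cite[Conjecture~56]{RS}, and theirs is the only proof of the general statement
known to us.  They show that an algebra over the opposite of the category of finite sets is Noetherian, using
Maclagan's theorem on antichains of monomial ideals~\cite{Mac}, a minimal bad sequence argument and a Gr\"obner basis
argument.  They obtain no value for the bound.

Our proof of finiteness has three steps:
\begin{enumerate}
\item Up to quadratic moves, two points in a fiber of the product amount to one relation for each factor.
\item Each of these relations is a sum of small pieces.
\item The pieces can be collected into groups of bounded size that fit together across all factors.  Each group is a
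  move.
\end{enumerate}
The first step is standard~\cite{Sul,DO}.  The other two follow Klein's treatment of two-stage stochastic integer
programs~\cite{Kle}, which made a finiteness result of Hemmecke and Schultz~\cite{HeS} effective.  In particular, the
statement behind the third step (Lemma~\ref{lem:balanced}) is Klein's.  His proof uses the Steinitz lemma, basic
solutions of linear programs and intersections of cones, and a second polyhedral proof appears in~\cite{CEPVW}.  We
replace these arguments by one application of the pigeonhole principle.  To our knowledge, this proof and the
application to toric fiber products are new.

The resulting bound is uniform enough to settle another conjecture of~\cite{RS}, about the graphs~$K_{2,N}$
(Corollary~\ref{cor:models}).  On the other hand, it is large, and it does not replace the computations of~\cite{RS}
for particular models, such as the bound $12$ for binary~$K_{3,N}$.  Nor do we reprove the results of~\cite{DO} that go
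beyond toric ideals.

Section~\ref{sec:traps} restates the definition of a Gr\"obner basis, and Section~\ref{sec:lifting} deduces the lifting
theorem.  Section~\ref{sec:TFP} describes toric fiber products by tableaux, and Section~\ref{sec:finite} proves the
finiteness theorem.  Hierarchical models are treated in Section~\ref{sec:models}.

\section{Gr\"obner bases and traps}
\label{sec:traps}

An \emph{additive preorder} on $\Zb^{n}$ is a total preorder $\succeq$ that is invariant under translations.  Points
$u,v$ are \emph{equivalent} if $u\succeq v\succeq u$.  For $\Fbf\subseteq\Zb^{n}$, let $\min\Fbf$ be the possibly empty
set of minimal points of~$\Fbf$.  Given $\Mcal\subseteq\Zb^{n}$, the directed graph $\Fbf_{\Mcal,\succeq}$ on $\Fbf$
has an arrow $u\to v$ whenever $v-u\in\pm\Mcal$ and $u\succeq v$.  A \emph{sink} is a strongly connected component that
no arrow leaves.

\begin{definition}[{\cite[Definition~1]{RS}}]
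  \label{def:GB}
  A set $\Mcal$ is a \emph{$\succeq$-Gr\"obner basis} of a family $\Fcal$ of subsets of $\Zb^{n}$ if, for each
  $\Fbf\in\Fcal$,
  \begin{enumerate}
  \item $\Fbf_{\Mcal,\succeq}$ is connected as an undirected graph, and
  \item $\Fbf_{\Mcal,\succeq}$ has at most one sink, and any sink consists of minimal points.
  \end{enumerate}
\end{definition}

The sets $\Fbf$ may be infinite and need not have minimal points.  Markov bases are the case in which all points are
equivalent.

Call a non-empty set $T\subseteq\Fbf$ a \emph{trap} if its points are all equivalent and no arrow leaves it.

\begin{lemma}
  \label{lem:trap}
  Condition~2 of Definition~\ref{def:GB} holds if and only if every trap equals $\min\Fbf$.
\end{lemma}
\begin{proof}
  The points of a directed cycle are equivalent, so every sink is a trap.  This gives the ``if'' part.  Arrows between
  equivalent points are reversible, so every trap is a union of sinks.  Under condition~2, a trap is therefore the
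  unique sink and consists of minimal points.  Then $\min\Fbf$ is non-empty, so it is a trap and equals the same sink.
\end{proof}

\section{Lifting along a linear map}
\label{sec:lifting}

Fix a family $\Fcal$ of subsets of~$\Zb^{n}$, a linear map $\phi:\Zb^{n}\to\Zb^{t}$, and additive preorders $\succeq$
on $\Zb^{n}$ and $\succeq'$ on~$\Zb^{t}$.  For $\Fbf\in\Fcal$ and $y\in\Zb^{t}$ put $\Fbf_{y}=\Fbf\cap\phi^{-1}(y)$.

\begin{definition}[{\cite[Definitions~13--15]{RS}}]
  \label{def:lift}
  In the following, $\Fbf$ ranges over~$\Fcal$.
  \begin{enumerate}
  \item The preorders are \emph{compatible} if $u\succeq v\Leftrightarrow\phi(u)\succeq'\phi(v)$ for all $u,v\in\Fbf$
    with $\phi(u)\neq\phi(v)$.  In this case $\phi$ is weakly monotone on~$\Fbf$.
  \item A \emph{kernel Gr\"obner basis} is a $\succeq$-Gr\"obner basis of the sets~$\Fbf_{y}$.  A \emph{projected fiber
    Gr\"obner basis} is a $\succeq'$-Gr\"obner basis of the sets~$\phi(\Fbf)$.
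  \item A set $\Mcal_{1}\subseteq\Zb^{n}$ is a \emph{lift} of $\Gcal\subseteq\Zb^{t}$ if, whenever $v\in\Fbf_{y}$ and
    $v'\in\Fbf_{y'}$ satisfy $v\succeq v'$ and $y-y'\in\pm\Gcal$, the graph $\Fbf_{\Mcal_{1},\succeq}$ has an arrow
    $p\to q$ with $p\in\Fbf_{y}$, $q\in\Fbf_{y'}$ and $v\succeq p$.
  \end{enumerate}
\end{definition}

In the notation of~\cite{RS}, $p=v+m_{0}$ and $q=v+m_{0}+m$.  Moves are read up to sign, as they are in the proof given
there.

\begin{theorem}
  \label{thm:lifting}
  Suppose that the preorders are compatible.  If $\Mcal_{0}$ is a kernel Gr\"obner basis and $\Mcal_{1}$ is a lift of a
  projected fiber Gr\"obner basis~$\Gcal$, then $\Mcal_{0}\cup\Mcal_{1}$ is a $\succeq$-Gr\"obner basis of~$\Fcal$.
\end{theorem}
\begin{proof}
  Let $\Fbf\in\Fcal$.  Each $\Fbf_{y}$ is connected by~$\Mcal_{0}$, and $\phi(\Fbf)$ is connected by~$\Gcal$.  If $y,y'$
  are adjacent in~$\phi(\Fbf)$, then the lift joins $\Fbf_{y}$ to~$\Fbf_{y'}$, because $\succeq$ is total.  Hence $\Fbf$
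  is connected.

  Let $T$ be a trap of~$\Fbf$.  For $y\in\phi(T)$, the set $T\cap\Fbf_{y}$ is a trap of $\Fbf_{y}$ with respect
  to~$\Mcal_{0}$, so Lemma~\ref{lem:trap} gives
  \begin{equation}
    \label{eq:slice}
    T\cap\Fbf_{y}=\min\Fbf_{y}.
  \end{equation}
  Consider an arrow $y\to y'\neq y$ of $\phi(\Fbf)$ with $y=\phi(v)$, $v\in T$.  By compatibility, $v\succeq v'$ for any
  $v'\in\Fbf_{y'}$, so the lift supplies an arrow $p\to q$ as in Definition~\ref{def:lift}.  Then $p\in T$
  by~\eqref{eq:slice}, hence $q\in T$, and $y'\in\phi(T)$.  By monotonicity, the points of $\phi(T)$ are equivalent.
  Thus $\phi(T)$ is a trap, and $\phi(T)=\min\phi(\Fbf)$.

  Now let $v\in T$ and $u\in\Fbf$ with $u\preceq v$.  Monotonicity gives $\phi(u)\in\min\phi(\Fbf)=\phi(T)$.  The points
  of $T\cap\Fbf_{\phi(u)}$ are equivalent to~$v$, so \eqref{eq:slice} gives $u\in T$.  Therefore $T=\min\Fbf$, and
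  Lemma~\ref{lem:trap} applies.
\end{proof}

\begin{remark}
  The proof in~\cite{RS} lifts directed paths and distinguishes cases according to whether the starting point and its
  image are minimal.  Lifting a directed path takes care, since $v\succeq p$ does not guarantee a directed path from $v$
  to~$p$.  By~\eqref{eq:slice}, this question does not arise inside a trap.
\end{remark}

\section{Toric fiber products and tableaux}
\label{sec:TFP}

For $i=1,\dots,r$, where $r\ge1$, let $\Bcal_{i}$ be an integer matrix with $n_{i}$ columns, and let
$\phi_{i}:[n_{i}]\to[t]$ be a surjection.  We call $\phi_{i}(j)$ the \emph{color} of~$j$, and we also write $\phi_{i}$
for the linear map $e_{j}\mapsto e_{\phi_{i}(j)}$.  If $\Acal$ is an integer matrix with $t$ columns and
$\phi_{i}(\ker_{\Zb}\Bcal_{i})\subseteq\ker_{\Zb}\Acal$, then $\Bcal_{i}$ is \emph{$\Acal$-graded}.  Only the colors
will matter.

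\begin{definition}[\cite{Sul,RS}]
  The \emph{toric fiber product} $\Pcal=\Bcal_{1}\TFP\cdots\TFP\Bcal_{r}$ has one column for each word
  $(j_{1},\dots,j_{r})$ with $\phi_{1}(j_{1})=\dots=\phi_{r}(j_{r})$.  This column is obtained by stacking column
  $j_{i}$ of $\Bcal_{i}$ for $i=1,\dots,r$.
\end{definition}

A point $w$ in a fiber of $\Pcal$ is a multiset of such words.  We list them, in any order, as the rows of a
\emph{tableau} with $r$ columns.  Each row has a color.  The \emph{content} $\psi_{i}(w)\in\Nb^{n_{i}}$ counts how often
each symbol occurs in column~$i$ of the tableau.  Then
\begin{equation}
  \label{eq:product}
  \Pcal w=\big(\Bcal_{1}\psi_{1}(w),\dots,\Bcal_{r}\psi_{r}(w)\big).
\end{equation}
A \emph{swap} exchanges two entries of the same color within one column.  It preserves all contents, so it is a move of
degree at most two.

\begin{lemma}
  \label{lem:tableau}
  Vectors $v_{i}\in\Nb^{n_{i}}$ are the contents of a tableau if and only if $\phi_{1}(v_{1})=\dots=\phi_{r}(v_{r})$.
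  Tableaux with the same contents are connected by swaps.
\end{lemma}
\begin{proof}
  Consider the block of rows of color~$c$.  Its $i$th column must list the $\phi_{i}(v_{i})_{c}$ symbols of color $c$
  prescribed by~$v_{i}$, and any order is allowed.  The block can be filled exactly when these numbers agree for all~$i$.
  Two fillings differ by a permutation of each column, and permutations are products of transpositions.
\end{proof}

\section{Finiteness for iterated products}
\label{sec:finite}

The only outside result that we need is \emph{Gordan's lemma}: the solutions in $\Nb^{m}$ of a homogeneous system of
linear equations with integer coefficients form a finitely generated monoid, and generators can be computed; see
\cite[Section~16.4]{Sch}.

\subsection{Splitting balanced tuples}

Let $G$ be a finite, non-empty set of non-zero vectors in~$\Nb^{h}$.  For $x\in\Nb^{G}$ put
$\sigma(x)=\sum_{g\in G}x(g)\,g$.  A tuple $(x_{1},\dots,x_{r})$ of elements of $\Nb^{G}$ is \emph{balanced} if
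$\sigma(x_{1})=\dots=\sigma(x_{r})$, and its \emph{size} is then $|\sigma(x_{1})|$.  The size is additive, and it is an
upper bound for every entry~$x_{i}(g)$.

\begin{lemma}[Klein~\cite{Kle}]
  \label{lem:balanced}
  There is a constant~$C$, computable from $G$ alone, such that every balanced tuple, of any length, is a sum of
  balanced tuples of size at most~$C$.
\end{lemma}
\begin{proof}
  Let $R=2^{\#G}$.  By Gordan's lemma, the balanced $R$-tuples have finitely many non-zero generators, say $N$ of them,
  each of size at most~$K$.  Put $C=NK^{2}$, and let $x=(x_{1},\dots,x_{r})$ be balanced of size greater than~$C$.  By
  induction on the size, it suffices to find a non-zero balanced tuple $y\le x$ of size at most~$K$.

  Call $S_{i}=\{g\in G:x_{i}(g)\ge K\}$ the \emph{type} of~$i$.  There are at most $R$ types, so we can choose indices
  $i_{1},\dots,i_{R}$, with repetitions allowed, that represent all types that occur.  Write
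  $(x_{i_{1}},\dots,x_{i_{R}})$ as a sum of generators.  There are more than $NK$ summands, so some generator
  $(u_{1},\dots,u_{R})$ occurs at least $K$ times.  Hence $Ku_{a}\le x_{i_{a}}$ for all~$a$, which forces $u_{a}$ to
  vanish outside~$S_{i_{a}}$.

  For each $i$ choose $a$ with $S_{i_{a}}=S_{i}$, and put $y_{i}=u_{a}$.  The tuple $y$ is non-zero and balanced, of
  size at most~$K$.  Outside $S_{i}$ we have $y_{i}=0$, and on $S_{i}$ we have $y_{i}\le K\le x_{i}$.
\end{proof}

\subsection{The degree bound}

A \emph{relation} of a matrix $\Bcal$ is a pair $(v,v')$ of non-negative integer vectors with $\Bcal v=\Bcal v'$.  Its
\emph{size} is $|v|+|v'|$.  By Gordan's lemma, there is a least integer $\delta(\Bcal)$ such that every relation is a
sum of relations of size at most~$\delta(\Bcal)$.

\begin{theorem}
  \label{thm:finite}
  For all positive integers $t$ and $\delta$ there is a computable constant $C(t,\delta)$ with the following property.
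  If $\Acal$ has $t$ columns, and if $\Bcal_{1},\dots,\Bcal_{r}$ are any number of $\Acal$-graded matrices with
  $\delta(\Bcal_{i})\le\delta$, then
  \begin{equation*}
    \mardeg(\Bcal_{1}\TFP\cdots\TFP\Bcal_{r})\le C(t,\delta).
  \end{equation*}
\end{theorem}
\begin{proof}
  Let $C=C(t,\delta)\ge2$ be a constant as in Lemma~\ref{lem:balanced} for $G=\{g\in\Nb^{2t}:1\le|g|\le\delta\}$.  Let
  $w,w'$ lie in the same fiber of the product~$\Pcal$.  By~\eqref{eq:product}, $(\psi_{i}(w),\psi_{i}(w'))$ is a
  relation of~$\Bcal_{i}$.  Write it as a sum of non-zero relations of size at most~$\delta$, which we call its
  \emph{pieces}.

  Define the \emph{profile} of a relation $(v,v')$ of $\Bcal_{i}$ to be $(\phi_{i}(v),\phi_{i}(v'))$.  The profile of a
  piece lies in~$G$.  Let $x_{i}(g)$ count the pieces of the $i$th relation that have profile~$g$.  Then $\sigma(x_{i})$
  counts the rows of each color in $w$ and in~$w'$, so $(x_{1},\dots,x_{r})$ is balanced.  By Lemma~\ref{lem:balanced},
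  it is a sum $y^{1}+\dots+y^{\ell}$ of balanced tuples of size at most~$C$.

  For each~$i$, divide the pieces into $\ell$ groups so that group $k$ receives $y^{k}_{i}(g)$ pieces of profile~$g$.
  The sum of group $k$ is a relation $(v_{ik},v'_{ik})$ of~$\Bcal_{i}$.  Its profile $\sigma(y^{k}_{i})$ has norm at
  most $C$ and does not depend on~$i$.  By Lemma~\ref{lem:tableau}, there are tableaux $z_{k}$ and $z'_{k}$ with
  contents $(v_{ik})_{i}$ and $(v'_{ik})_{i}$.  They have at most $C$ rows, and $\Pcal z_{k}=\Pcal z'_{k}$
  by~\eqref{eq:product}.  So $z'_{k}-z_{k}$ is a move of degree at most~$C$.

  The tableaux $w$ and $\sum_{k}z_{k}$ have the same contents, and so do $w'$ and $\sum_{k}z'_{k}$.  We can therefore go
  from $w$ to $\sum_{k}z_{k}$ by swaps, replace each $z_{k}$ by $z'_{k}$ in turn, and reach $w'$ by swaps.
\end{proof}

Taking $\delta=\max_{i}\delta(\Bcal_{i})$ gives Theorem~52, Corollary~53, Theorem~54 and Conjecture~56 of~\cite{RS} at
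once:

\begin{corollary}
  \label{cor:finite}
  Given $\Acal$-graded matrices $\Bcal_{1},\dots,\Bcal_{s}$, one computable constant bounds the Markov degrees of all
  toric fiber products formed from any numbers of copies of them.
\end{corollary}

The same path also gives a statement about Gr\"obner bases.  Its hypothesis holds for the compatible preorders
$\succeq_{\times}$ of \cite[Section~4]{RS}.

\begin{corollary}
  In the situation of Theorem~\ref{thm:finite}, let $\succeq$ be an additive preorder under which tableaux with the same
  contents are equivalent.  Then the moves of degree at most $C(t,\delta)$ form a $\succeq$-Gr\"obner basis of the
  fibers of the product.
\end{corollary}
\begin{proof}
  Let $T$ be a trap of a fiber~$\Fbf$, let $w\in T$, and let $w'\in\Fbf$ with $w'\preceq w$.  Take the path from $w$ to
  $w'$ constructed above.  Swaps do not leave~$T$, so $z=\sum_{k}z_{k}\in T$.  If $z_{k}\succ z'_{k}$ for some~$k$, then
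  the arrow $z\to z-z_{k}+z'_{k}$ would leave~$T$.  Hence the path is non-decreasing.  As $w'\preceq w$, all its points
  are equivalent, and so $w'\in T$.  Thus $T=\min\Fbf$, and Lemma~\ref{lem:trap} applies.
\end{proof}

\begin{example}
  The constant must grow exponentially with~$\delta$.  As in~\cite{Kle}, least common multiples are responsible.  Let
  $\Acal=(1\;1)$, and for $p\ge2$ give the columns of
  $\Bcal_{p}=\left(\begin{smallmatrix}1&1&1\\1&0&p\end{smallmatrix}\right)$ the colors $1,2,2$.  The kernel of
  $\Bcal_{p}$ is spanned by $(p,1-p,-1)$, so $\delta(\Bcal_{p})=2p$.  Every move of $\Bcal_{2}\TFP\cdots\TFP\Bcal_{q}$
  changes the number of rows of color $1$ by a multiple of $L=\lcm(2,\dots,q)$.  This number is not constant on all
  fibers, as the contents $(L,0,0)$ and $(0,L-L/p,L/p)$ show.  Hence $C(2,2q)\ge L$.  \qed
\end{example}

\section{Consequences for hierarchical models}
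\label{sec:models}

Consider a simplicial complex $\Gamma$ whose vertices $j\in V$ have $d_{j}$ states each, and write
$D_{F}=\prod_{j\in F}[d_{j}]$ for $F\subseteq V$.  Two tables in $\Nb^{D_{V}}$ lie in the same fiber of the design matrix
$\Bcal_{\Gamma,d}$ if and only if they have the same $F$-margins for all $F\in\Gamma$.

\begin{corollary}
  \label{cor:models}
  Let $S\subseteq V$, and suppose that every face of $\Gamma$ has at most one vertex outside~$S$.  Then
  $\mardeg(\Bcal_{\Gamma,d})$ is bounded by a computable function of $t=\#D_{S}$ alone.
\end{corollary}
\begin{proof}
  We use $D_{S}$ as the set of colors and a row of ones as~$\Acal$.  Let $E_{0}$ map a table on $D_{S}$ to its margins
  on the faces contained in~$S$.  For $i\in V\setminus S$, let $E_{i}$ map such a table to its $F$-margins for all
  $F\subseteq S$ with $F\cup\{i\}\in\Gamma$.  Put $\Bcal_{0}=E_{0}$, and let $\Bcal_{i}$ be block diagonal with $d_{i}$
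  blocks~$E_{i}$.  The columns of these matrices are indexed by $D_{S}$ and by $D_{S}\times[d_{i}]$, and we color them
  by their component in~$D_{S}$.

  The columns of the toric fiber product are then indexed by~$D_{V}$.  For a table~$w$, the vector
  $\Bcal_{0}\psi_{0}(w)$ lists the margins on the faces contained in~$S$, and $\Bcal_{i}\psi_{i}(w)$ lists those on the
  faces containing~$i$.  So the product has the same fibers as~$\Bcal_{\Gamma,d}$.

  A relation of a block diagonal matrix is a sum of relations of its blocks, whence $\delta(\Bcal_{i})\le\delta(E_{i})$.
  The number $\delta(E_{i})$ depends only on the set of rows of~$E_{i}$, which is one of the finitely many subsets
  of~$\{0,1\}^{t}$.  Now apply Theorem~\ref{thm:finite}.
\end{proof}

For a fixed complex~$\Gamma$, a bound that is independent of the $d_{i}$ with $i\notin S$ follows from the independent
set theorem \cite[Theorem~4.7]{HiS}.  Corollary~\ref{cor:models} makes it independent of the number of these vertices as
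well.  For $\Gamma=K_{2,N}$, with $S=\{1,2\}$ the part of size two, it gives a bound in terms of $d_{1}$ and $d_{2}$
only.  This was proved for $d_{1}=2$ in \cite[Corollary~55]{RS} and conjectured in general in the discussion that
follows that corollary.

\end{document}
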